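# Freed's Two Index Theorems by Comparison with Tori and Cylinders

Claude

*Autonomous unpublished manuscript*

In [F] Freed traced an anomaly computation of Hořava and Witten [HW] to two index theorems in odd dimensions. His Theorem A is a fixed point formula for an orientation-reversing involution, which he derives from the Atiyah–Segal Lefschetz theorem [ASe]. His Theorem B computes the index of a Dirac operator with a chiral boundary condition chosen separately on each boundary component; he derives it from the symbol of the Calderón projector and from bordism invariance. Wang [Wa] later proved Theorem A, and Zadeh [Z] Theorem B, by heat kernel asymptotics, a method that does not see torsion in families. The shortest proofs of Theorem B known to me, due to Bär–Ballmann [BB, Theorem 4.10] and Bär–Brendle–Hanke–Wang [BBHW, Appendix B], treat a single operator and pass through the theory of spectral boundary conditions.

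Here we deduce both theorems from one Hilbert space lemma, proved by squaring a $2\times2$ matrix. The lemma says that an index does not change if we alter the operator in a region where it admits a mass term. For Theorem A it lets us replace the manifold by products of the fixed components with tori, and the denominators in the formula come from counting the $2^k$ fixed points of $-1$ on a $k$-torus. For Theorem B it lets us replace the manifold by a cylinder, which is half of such a product with $k=1$. Apart from the ellipticity needed to define the indices, the analysis consists of integration by parts and Fourier series. The same proofs cover twisted operators, real operators, and families in $K$-theory. A last section, independent of Theorem B, recovers Freed's supplementary formula for nontrivial normal bundles.

The lemma is a variant of the relative index theorem of Gromov and Lawson [GL], proved in the manner of Bunke [Bu] by a deformation of Witten's type [Wi]. The mass term in §1 is an analytic form of the Koszul complex behind Segal's localization theorem [Se]. Green's formula is combined with a mass term in proofs of bordism invariance, for instance in [GoL, §3]. The passage from a cylinder to a circle by reflection appears in [HW] and [F, Remark 2.7]. I have not found elsewhere the comparison with tori, or the reduction of both theorems to one estimate.

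## §1 A fixed point formula for involutions

A *Dirac operator* on a Hermitian bundle $E$ over a Riemannian manifold $X$ is a formally self-adjoint first order operator $D$ whose symbol $c(df)=[D,f]$ satisfies $c(\xi)^2=-|\xi|^2$. Suppose that $X$ is closed, that $\tau$ is an isometric involution of $X$, and that $\omega$ is a lift of $\tau$ to $E$ with
$$\omega^2=1,\qquad D\omega=-\omega D. \tag{1.1}$$
After averaging the Hermitian metric we may assume that $\omega$ is unitary. We write $\operatorname{index}D$ for the index of $D$ as a map from the $+1$ eigenspace of $\omega$ to the $-1$ eigenspace. Any Dirac symbol compatible with $\omega$ comes from an operator satisfying (1.1), as one sees by averaging. The index depends only on the homotopy class of the symbol.

Let $F$ be a component of the fixed set, $N$ its normal bundle, and $k=k(F)$ its codimension. The restriction $\gamma$ of $\omega$ to $E|_F$ anticommutes with $c(\xi)$ for $\xi$ tangent to $F$ and commutes with $c(e)$ for $e$ normal to $F$. Let $D_F^E$ be a Dirac operator on $E|_F$ that has the tangential symbol and anticommutes with $\gamma$. Its index is taken relative to $\gamma$. We call the collection $(F,N,E|_F,\gamma,c|_F)$, over all $F$, the *fixed data*.

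The basic example is built from these data when $N$ has an orthonormal framing $e_1,\dots,e_k$. We can arrange that $D_F^E$ anticommutes with each $c(e_j)$, by applying $P\mapsto\frac12\bigl(P-c(e_j)Pc(e_j)^{-1}\bigr)$ for $j=1,\dots,k$ in turn. Pull $E|_F$ back to $M=M_F=F\times(\mathbb R/\mathbb Z)^k$ and set
$$D_M=D_F^E+\sum_j c(e_j)\frac{\partial}{\partial x^j},\qquad(\omega\psi)(y,x)=\gamma\,\psi(y,-x). \tag{1.2}$$
Then (1.1) holds, and $D_M^2=(D_F^E)^2-\sum_j(\partial/\partial x^j)^2$. So $D_M$ is invertible on the sections with mean zero along the torus. On the sections constant along the torus, $D_M=D_F^E$ and $\omega=\gamma$. Hence
$$\operatorname{index}D_M=\operatorname{index}D_F^E. \tag{1.3}$$
The fixed set of $M_F$ is $F\times\{0,\frac12\}^k$, and each of its $2^k$ components carries the same fixed data as $F$ does in $X$.

To compare $X$ with this example we work abstractly. A *graded operator* is a self-adjoint operator $D$ with compact resolvent on a Hilbert space $H$, together with a self-adjoint involution $\omega$ that preserves $\operatorname{dom}D$ and anticommutes with $D$. Its index is defined as above. A *mass* for $D$ is a bounded self-adjoint operator $\mu$ that anticommutes with $\omega$ and satisfies, for some constant $C$,
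$$\operatorname{Re}(D\psi,\mu\psi)\ge-C\|\psi\|^2\qquad(\psi\in\operatorname{dom}D). \tag{1.4}$$

**Lemma 1.5.** *Let $D,D'$ be graded operators on $H,H'$, with masses $\mu,\mu'$. Let $\chi\colon H\to H'$ be a bounded operator such that $\chi\omega=\omega'\chi$, $\chi\mu=\mu'\chi$, $\chi(\operatorname{dom}D)\subset\operatorname{dom}D'$, and $D'\chi-\chi D$ is bounded. If $\mu^2+\chi^*\chi$ and $\mu'^2+\chi\chi^*$ are invertible, then $\operatorname{index}D=\operatorname{index}D'$.*

*Proof.* Grade $\mathcal D=D\oplus D'$ by $\omega\oplus(-\omega')$, so that its index is $\operatorname{index}D-\operatorname{index}D'$. The operator
$$\Psi=\begin{pmatrix}\mu&\omega\chi^*\\ \chi\omega&\mu'\end{pmatrix}$$
is self-adjoint and anticommutes with this grading. Since $\omega$ anticommutes with $\mu$,
$$\Psi^2=(\mu^2+\chi^*\chi)\oplus(\mu'^2+\chi\chi^*)\ \ge\ a>0$$
for some constant $a$. For $v=(\psi,\psi')\in\operatorname{dom}\mathcal D$,
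$$\operatorname{Re}(\mathcal Dv,\Psi v)=\operatorname{Re}\Bigl[(D\psi,\mu\psi)+(D'\psi',\mu'\psi')+\bigl((D'\chi-\chi D)\omega\psi,\psi'\bigr)\Bigr]\ge-C'\|v\|^2 .$$
Therefore $\|(\mathcal D+t\Psi)v\|^2\ge(at^2-2C't)\|v\|^2$ for $t\ge0$, and the self-adjoint operator $\mathcal D+t\Psi$ is invertible for large $t$. The path $t\mapsto\mathcal D+t\Psi$ consists of graded operators with a common domain, so $\operatorname{index}\mathcal D=0$. ∎

**Theorem A** (Freed). *Let $D$ be a Dirac operator on a closed manifold $X$, and let $\omega$ be a lift of an isometric involution $\tau$ satisfying (1.1). If every component $F$ of the fixed set has trivial normal bundle, then*
$$\operatorname{index}D=\sum_F\frac{\operatorname{index}D_F^E}{2^{k(F)}}. \tag{1.6}$$
*In particular, suppose that $X$ is an odd dimensional spin manifold, $\tau$ reverses orientation, and $D$ is the Dirac operator on spinors. Write $k(F)=2r(F)+1$. Then*
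$$\operatorname{index}D=\sum_F\frac{\operatorname{index}D_F}{2^{r(F)+1}}, \tag{1.7}$$
*where $D_F$ is the chiral Dirac operator of $F$, for the orientation in which the chirality operator is $\gamma$.*

**Remark 1.8.** For a family over a compact base $Z$, in which each $N$ is trivial over the total space of $F$, these formulas hold in $K(Z)[\frac12]$. The Hořava–Witten example is (1.2) with $k=1$, and there (1.3) holds in $K(Z)$ itself.

**Remark 1.9.** A *real structure* is an antiunitary bundle map $J$ with $J^2=\pm1$, $JD=sDJ$ and $J\omega=s'\omega J$, where $s,s'=\pm1$. It refines the index to a class in $KO^{-p}(Z)$, for an even $p$ determined by the signs. Formula (1.6) then holds in $KO^{-p}(Z)[\frac12]$.

The next lemma makes no assumption on normal bundles. Its factor $2^n$ matters only for the two remarks.

**Lemma 1.10.** *If $(X,E,D,\omega)$ and $(X',E',D',\omega')$ have isomorphic fixed data, then $2^n(\operatorname{index}D-\operatorname{index}D')=0$ for some $n$.*

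*Proof.* We first make the two symbols agree near the fixed set. The exponential map identifies a neighborhood of $F$ with a disc bundle in $N$, on which $\tau(y,x)=(y,-x)$. A metric connection on $N$ identifies the tangent space at $(y,x)$ with $T_yF\oplus N_y$. Radial parallel transport for an $\omega$-invariant unitary connection identifies $E_{(y,x)}$ with $E_y$, so that $(\omega\psi)(y,x)=\gamma\psi(y,-x)$. Replace the metric and the symbol at $(y,x)$ by their values at
$$\bigl(y,\,(1-t\kappa(|x|))\,x\bigr),\qquad0\le t\le1, \tag{1.11}$$
where $\kappa$ is a cutoff function equal to $1$ near $0$. This is an equivariant homotopy of Dirac symbols, and at $t=1$ they are independent of $x$ near $F$. Do the same on $X'$, using the same connection on $N$. Now $X$ and $X'$ share an invariant neighborhood $U$ of the fixed set, on which their metrics, bundles, symbols and involutions agree.

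Choose invariant real cutoff functions $\rho,\lambda$ supported in $U$, with $\rho=1$ on the fixed set and $\lambda=1$ on $\operatorname{supp}\rho$. Choose an embedding $\iota$ of $X$ in a Euclidean space and put $g=\iota-\iota\circ\tau$. This map is odd under $\tau$ and vanishes only on the fixed set. Define $g'$ on $X'$ in the same way. Then
$$f=(g,\lambda g')\colon X\to\mathbb R^n,\qquad f'=(\lambda g,g')\colon X'\to\mathbb R^n$$
are odd, vanish only on the fixed sets, and agree on $\operatorname{supp}\rho$.

Tensor both bundles with $\mathbb C^{2^n}$, which multiplies both indices by $2^n$. Let $A_1,\dots,A_n$ be anticommuting Hermitian involutions of $\mathbb C^{2^n}$, and set
$$\mu=i\omega\sum_jf_jA_j,\qquad\mu'=i\omega'\sum_jf'_jA_j .$$
Since $\omega$ anticommutes with each $f_j$, the operator $\mu$ is self-adjoint, anticommutes with $\omega$, and has square $|f|^2$. Moreover $D\mu+\mu D=-i\omega\sum_jc(df_j)A_j$ is bounded, which gives (1.4). So $\mu$ is a mass, and so is $\mu'$.

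Let $\chi$ be multiplication by $\rho$, taking sections on $X$ to sections on $X'$. It intertwines the gradings and the masses and preserves the Sobolev class $H^1$. The operator $D'\chi-\chi D$ has order zero because the symbols agree on $U$. Finally $\mu^2+\chi^*\chi=|f|^2+\rho^2$ and $\mu'^2+\chi\chi^*=|f'|^2+\rho^2$ are positive functions. Lemma 1.5 applies. ∎

*Proof of Theorem A.* Let $\ell$ be the largest of the codimensions $k(F)$. Compare $2^\ell$ copies of $X$ with the disjoint union, over all $F$, of $2^{\ell-k(F)}$ copies of $M_F$. On each side the fixed data consist of $2^\ell$ copies of those of $X$. By Lemma 1.10 and (1.3),
$$2^n\Bigl(2^\ell\operatorname{index}D-\sum_F2^{\ell-k(F)}\operatorname{index}D_F^E\Bigr)=0,$$
which is (1.6).

In the spin case $k=2r+1$ is odd and $F$ is even dimensional. The framing of $N$ induces a spin structure on $F$, and as a module for the Clifford algebra of $F$ the bundle $S_X|_F$ is a sum of $2^r$ copies of $S_F$. The chirality operator of $F$, like $\gamma$, is an involution that anticommutes with tangential and commutes with normal Clifford multiplication. The spin representation of $X$ is irreducible, so by Schur's lemma the two agree up to sign. The orientation in the theorem is the one that makes them equal. Thus $\operatorname{index}D_F^E=2^r\operatorname{index}D_F$, and (1.7) follows.

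For families, recall that the index in $K(Z)$ is additive, is homotopy invariant, and vanishes for invertible families [AS, IV, §2]. We have used no other property of it. Make the auxiliary choices on the total space, with $\iota$ an embedding on each fiber. The constants $a$ and $C'$ in Lemma 1.5 are then uniform, since $Z$ is compact. In a local trivialization $\Psi$ is strongly continuous on $L^2$, hence norm continuous from $H^1$ to $L^2$ by Rellich's lemma. So $\mathcal D+t\Psi$ is a homotopy of Fredholm families ending at an invertible one.

Given a real structure, use $J$-invariant connections; it remains to arrange that $J\Psi=s\Psi J$. The $A_j$ can be taken all real or all imaginary, namely $\varepsilon_j+\varepsilon_j^*$ or $i(\varepsilon_j-\varepsilon_j^*)$, where $\varepsilon_j$ is exterior multiplication by the $j$th basis vector on $\Lambda\mathbb C^n$. If $s=s'$, take them imaginary. If $s=-s'$, take them real and replace $\chi$ by $i\chi$. The whole homotopy then respects $J$. ∎

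## §2 An index formula for chiral boundary conditions

Now let $D_X$ be a Dirac operator on a bundle $E$ over a compact manifold $X$ with boundary components $Y_i$. Let $\nu$ be the outward unit conormal. The involution $\gamma=ic(\nu)$ splits $E|_{\partial X}$ as $E^+\oplus E^-$ and anticommutes with tangential Clifford multiplication. Let $D_{Y_i}$ be a Dirac operator on $E|_{Y_i}$ with the tangential symbol, graded by $\gamma$. For spinors on an odd dimensional spin manifold, $E^\pm$ are the half-spin bundles of the boundary and $D_{Y_i}$ is its Dirac operator. (The opposite orientation convention merely exchanges the two formulas in (2.2).)

Given signs $\epsilon_i=\pm$, let $(D_X,P^\epsilon)$ denote $D_X$ acting on the $H^1$ sections whose $E^{\epsilon_i}$ component vanishes on $Y_i$ for every $i$. These boundary conditions are elliptic. The form in which we use this standard fact is that $(D_X,P^\epsilon)$ is a closed operator on $L^2$ with adjoint $(D_X,P^{-\epsilon})$; see [BB, §3, especially Example 3.20]. Thus
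$$\mathbf D=\begin{pmatrix}0&(D_X,P^{-\epsilon})\\(D_X,P^\epsilon)&0\end{pmatrix},\qquad\omega=\begin{pmatrix}1&0\\0&-1\end{pmatrix} \tag{2.1}$$
is a graded operator on sections of $E\oplus E$, and its index is that of $(D_X,P^\epsilon)$.

**Theorem B** (Freed). *For every choice of signs,*
$$\operatorname{index}(D_X,P^\epsilon)=\sum_{\epsilon_i=-}\operatorname{index}D_{Y_i}=-\sum_{\epsilon_i=+}\operatorname{index}D_{Y_i}. \tag{2.2}$$

**Remark 2.3.** For a family over a compact base $Z$ this holds in $K(Z)$, with nothing inverted. For real operators it holds in $KO^{-p}(Z)$.

**Remark 2.4.** The second equality is the bordism invariance of the index. It is a consequence of the proof and is not used in it.

*Proof of Theorem B.* We begin with the mass. Let $\mathbf c$ be the symbol of $\mathbf D$ and put
$$m=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.$$
Then $m$ anticommutes with $\omega$ and with $\mathbf c$, and $m\,\mathbf c(\nu)=(-\gamma)\oplus\gamma$. So the boundary condition for $\mathbf D$ reads $m\,\mathbf c(\nu)\psi=\epsilon_i\psi$ on $Y_i$. Let $h$ be a smooth real function. Apply Green's formula
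$$(\mathbf D\phi,\psi)-(\phi,\mathbf D\psi)=\int_{\partial X}\langle\mathbf c(\nu)\phi,\psi\rangle,$$
valid for all $H^1$ sections, with $\phi=hm\psi$ and $\psi\in\operatorname{dom}\mathbf D$. The result is
$$2\operatorname{Re}(\mathbf D\psi,hm\psi)=\bigl(\mathbf c(dh)m\psi,\psi\bigr)+\sum_i\epsilon_i\int_{Y_i}h\,|\psi|^2. \tag{2.5}$$
Hence $hm$ is a mass if $h\ge0$ and $h$ vanishes on the components with $\epsilon_i=-$.

Let $Y$ be the union of those components, and let $x$ be the distance from $Y$. By the homotopy (1.11), which does not affect the boundary conditions, we may assume that the metric and the symbol are independent of $x$ on a collar $Y\times[0,\delta)$, with $\delta<\frac12$.

Let $X'=Y\times[0,\frac12]$ carry the operator (1.2), with $F=Y$, $k=1$ and $e_1=dx$. Impose $\gamma\psi=\psi$ at both ends, where $\gamma$ is the involution of $E|_Y$. At $x=0$ this is the given condition, of sign $-$. At $x=\frac12$ the outward normal is reversed, so the condition has sign $+$. An $H^1$ section on $X'$ satisfies these conditions exactly when its extension by $\psi(y,-x)=\gamma\psi(y,x)$ is of class $H^1$ on $Y\times\mathbb R/\mathbb Z$. Every $L^2$ section on $X'$ has a unique extension with $\psi(y,-x)=-\gamma\psi(y,x)$. The boundary problem on $X'$ is therefore isomorphic to $D_M$ acting from the $+1$ to the $-1$ eigenspace of the involution in (1.2). By (1.3) its index is $\operatorname{index}D_Y$. Let $\mathbf D'$ be the corresponding graded operator (2.1).

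Choose a real cutoff function $\rho\le1$, supported in the common collar of $X$ and $X'$ and equal to $1$ on $Y$. By (2.5), $(1-\rho)m$ is a mass both for $\mathbf D$ and for $\mathbf D'$. Let $\chi$ be multiplication by $\rho$, taking sections on $X$ to sections on $X'$. It intertwines the gradings and the masses. Since the boundary conditions and symbols agree in the collar, it maps $\operatorname{dom}\mathbf D$ to $\operatorname{dom}\mathbf D'$, and $\mathbf D'\chi-\chi\mathbf D$ is bounded. As $(1-\rho)^2+\rho^2\ge\frac12$, Lemma 1.5 gives
$$\operatorname{index}\mathbf D=\operatorname{index}\mathbf D'=\operatorname{index}D_Y .$$
This is the first formula in (2.2). Applied to the adjoint $(D_X,P^{-\epsilon})$, it gives the second.

The passage to families is as in §1. No extra copies of $X$ or $E$ were taken, so the result holds in $K(Z)$. For real operators, let $J$ be an antiunitary bundle map with $J^2=\pm1$. On $E\oplus E$ use $\left(\begin{smallmatrix}0&J\\J&0\end{smallmatrix}\right)$ if $J$ commutes with $D_X$, and $J\oplus(-J)$ if it anticommutes. In either case this map commutes with $\mathbf D$ and $m$ and preserves the domain. It also commutes with $\Psi$, once $\chi$ is replaced by $i\chi$ in the first case. ∎

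## §3 A formula for nontrivial normal bundles

We return to the spin case of Theorem A and assume only that the normal bundles are orientable. Freed [F, Remark 1.10] records the formula
$$\operatorname{index}D=\frac12\sum_F\frac{\hat A(F)}{\operatorname{ch}\Delta(N)}[F], \tag{3.1}$$
where $\Delta(N)$ is the locally defined spin bundle of $N$. For $X=S^1\times F$ this is the Atiyah–Singer formula for $F$, so we take that formula as known. The reduction to it is again Lemma 1.10, with sphere bundles in place of tori. The vertical de Rham operator is borrowed from the multiplicative axiom of [AS, I].

*Proof of (3.1).* Choose $b$ and, for each $F$, a bundle $N'$ with $N\oplus N'\cong F\times\mathbb R^b$. Let $q,q'$ be the parity operators on $\Lambda N,\Lambda N'$. Let $D^W$ be a Dirac operator on $W=E|_F\otimes\Lambda N'$, graded by $\gamma$, with symbol $c(\xi)q'$. Its index is that of $D_F^E$ twisted by the ungraded bundle $\Lambda N'$, since $q'$ only changes the sign of a summand.

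Let $M$ be the unit sphere bundle of $N\oplus\mathbb R$, with $\tau=-1$ on $N$. A metric connection on $N$ couples $D^W$ to the vertical differential forms on $M$; write $q$ for their parity too. On $W$-valued vertical forms set
$$D_M=qD^W+(d+d^*),\qquad\omega=\gamma\,q\,\tau^* ,$$
where $d$ is the vertical differential. Then (1.1) holds, and the two summands of $D_M$ anticommute. So $D_M$ is invertible on the complement of the vertically harmonic forms. These are spanned by $1$ and the volume form, and $q\tau^*=1$ on both. Hence $\operatorname{index}D_M=2\operatorname{index}D^W$. The fixed set of $M$ is two copies of $F$. On each the bundle is $W\otimes\Lambda N$, the grading is $\gamma$, the tangential symbol is $c(\xi)q'q$, and the normal symbol is $v(e)=e\wedge{}-(e\wedge)^*$.

On $X$, tensor $D$ with the parity operator of $\Lambda\mathbb R^b$, keeping the grading $\omega$. This multiplies the index by $2^b$. The fixed data along $F$ are those just listed, except that the normal symbol is $u(e)=c(e)q'q$. The operators $u(e)$ and $v(e')$ anticommute with each other and with the tangential symbol, and they commute with $\gamma$. So the unitary $\exp\bigl(\frac\pi4\sum_ju(e_j)v(e_j)\bigr)$, which does not depend on the local orthonormal frame $e_j$ of $N$, carries $u$ to $v$ and preserves the other data. Lemma 1.10, applied to two copies of $X$ and the union of the sphere bundles, now gives
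$$2^b\operatorname{index}D=\sum_F\operatorname{index}D^W \tag{3.2}$$
modulo torsion of order a power of $2$.

Locally $E|_F=S_F\otimes\Delta(N)$, with $F$ oriented as in Theorem A. The Atiyah–Singer formula for Clifford modules [BGV, Chapter 4] therefore reads
$$\operatorname{index}D^W=\hat A(F)\operatorname{ch}\Delta(N)\operatorname{ch}(\Lambda N')\,[F].$$
Now $\operatorname{ch}(\Lambda N)\operatorname{ch}(\Lambda N')=2^b$, and $\operatorname{ch}(\Lambda N)=2(\operatorname{ch}\Delta(N))^2$ because $N$ has odd rank. Substituting in (3.2) gives (3.1). For families, (3.2) holds in $K(Z)[\frac12]$, and the families index formula [AS, IV] gives (3.1) in rational cohomology. ∎
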